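\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RCA}{\mathsf{RCA_0}}
\newcommand{\ax}[1]{(\mathsf{#1})}
\newcommand{\ARZ}{\ax{ARZ}}
\newcommand{\POS}{\ax{2\text{-}POS}}
\newcommand{\RAN}{\ax{2\text{-}RAN}}
\newcommand{\TWW}{\ax{2\text{-}WWKL}}
\newcommand{\BS}{\ax{B\Sigma_2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}

\title[Arzel\`a's lemma and dominated convergence]{Arzel\`a's lemma, coin flipping, and the strength of the dominated convergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avigad, Dean, and Rute proved that two forms of the dominated convergence theorem, for measures on compact metric spaces, are equivalent over $\RCA$ to $\POS$, to $\TWW$, and to $\RAN$ together with $\Sigma_2$ collection. We give a short, self-contained proof. Each statement is compared with Arzel\`a's lemma for clopen subsets of Cantor space. Dominated convergence is derived from that lemma by a sampling argument, with no use of Turing jumps, $\Sigma_2$ collection, regularity of measures, or Egorov's theorem.
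\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a compact metric space, and let $(f_n)$ be a sequence in $L^1(\mu)$ dominated by some $g \in L^1(\mu)$. According to the dominated convergence theorem, if the sequence converges almost everywhere, then its limit can be integrated term by term. Two renderings of this in second-order arithmetic avoid asserting that a limit function exists. The first, $\ax{DCT'}$, says that if $(f_n)$ converges a.e.\ to a given $f \in L^1(\mu)$, then $\int f_n \to \int f$. The second, $\ax{DCT^*}$, says that if $(f_n(x))$ is Cauchy for almost every $x$, then the integrals form a Cauchy sequence.

Yu \cite{yu} proved that the version which does assert the existence of the limit is equivalent to arithmetic comprehension. The other two were classified by Avigad, Dean, and Rute \cite{adr}. Over $\RCA$, each is equivalent to the principle $\POS$, that $G_\delta$ sets of positive measure in Cantor space are nonempty. They showed that this is also equivalent to $\TWW$, which is weak weak K\"onig's lemma for trees computable from a jump, and to $\BS + \RAN$, which is $\Sigma_2$ collection plus the existence of relative 2-randoms. Our purpose is to give a simpler proof of all these equivalences.

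The main work is to get from $\POS$, which concerns one measure on one space, to dominated convergence in general. The argument of \cite{adr}, the only one we know of, first obtains $\TWW$ and $\BS$. It then proves an inner regularity theorem for arbitrary measures, with closed sets computable from a jump, and finds points in these sets by relativizing a theorem of Yu and Simpson \cite{ys} to that jump. This yields Egorov's theorem for test functions, and an approximation lemma from \cite{yu} carries the conclusion over to $L^1$.

We replace this chain by two propositions. The first says that if continuous functions $h_n$ are uniformly bounded above and $\int h_n \geq \eps > 0$, then at some point infinitely many of them are nonnegative. To find the point, we treat the positive parts of the $h_n$, together with the bump functions of the space, as the biases of a sequence of coins. The outcomes of the bump coins locate a point, and the other outcomes certify the inequalities. The second proposition applies the first to a single sequence $(h_n)$, in which the exceptional null set and the errors of $L^1$ approximation have been subtracted as penalties. From formalized measure theory we need only the definitions and the elementary algebra of functions and integrals.

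We take for granted the basic facts about $\RCA$, for which see \cite{simpson}. Section~\ref{cantor} introduces Arzel\`a's lemma as an axiom and shows that it is equivalent to the three principles on Cantor space. Section~\ref{sampling} contains the sampling argument, and Section~\ref{convergence} the convergence theorems. The equivalence of these with $\POS$ depends on no result of Section~\ref{cantor} other than Proposition~\ref{pos}.

Several of the ideas have earlier sources. Arzel\`a based his bounded convergence theorem on a lemma about finite unions of intervals; see \cite{luxemburg} for the history. Our sampling argument is a variant of Skorokhod's representation of a measure on the unit interval. Chan \cite[Section 5.5]{chan} gives a constructive version of that representation using partitions of unity, and Hoyrup and Rojas \cite{hr} develop related codings in computable analysis. The penalty for approximation errors is the series familiar from the proof that $L^1$ is complete. The truncation of the dominating function and the counterexample used for the reversals are essentially as in \cite{adr}.

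Section~\ref{cantor} mostly shortens known arguments by stating them for clopen sets. The use of independent columns is due to Slaman \cite[Theorem 3.1]{adr}; we apply it without first passing to a closed set relative to the jump. The proof of $\BS$ is Hirst's pigeonhole argument \cite{hirst}. The link between 2-randomness and lower limits of small sets is developed by Bienvenu, Muchnik, Shen, and Vereshchagin \cite{bmsv}, and within $\RCA$ by Nies and Shafer \cite{ns}. The tree in Proposition~\ref{wwkl} comes from the usual regularity construction \cite[Proposition 3.4]{adr}. Belanger, Chong, Wang, Wong, and Yang \cite[Section 3]{bcwwy} have already shown how to compare trees with $G_\delta$ sets in the absence of $\BS$.

\section{Arzel\`a's lemma and 2-randomness}
\label{cantor}

We argue in $\RCA$. The letters $\delta, \eps, \eta$ denote positive rationals, and ``infinitely many'' means unboundedly many. Whenever we choose a sequence of witnesses, the condition on them is $\Sigma^0_1$, so that the sequence can be obtained by search. Recall that $\RCA$ proves $\Sigma_1$ collection, $\ax{B\Sigma_1}$, and bounded $\Sigma^0_1$ comprehension. The scheme $\BS$ is equivalent to collection for $\Pi^0_1$ formulas.

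Write $[\sigma]$ for the cylinder in $2^\omega$ determined by a string $\sigma$, and $\lambda$ for the coin-flipping measure. A clopen set is coded by a finite set of strings, from which its measure can be computed. Our version of Arzel\`a's lemma is the following axiom, $\ARZ$:
\begin{quote}
If $(D_n)$ is a sequence of clopen sets and $\lambda(D_n) \geq \delta > 0$ for all $n$, then some $Y$ belongs to $D_n$ for infinitely many $n$.
\end{quote}

An open set $G$ is given as the union of a sequence of clopen sets, and $G[s]$ denotes the union of the first $s$ of them. A $G_\delta$ set $\bigcap_i G_i$ has \emph{positive measure} if there is a $\delta$ such that
\[
 \forall n \, \exists s \;\; \lambda(G_0[s] \cap \dots \cap G_n[s]) > \delta .
\]
The principle $\POS$ says that every such set has an element.

\begin{proposition}
\label{pos}
$\RCA$ proves that $\ARZ$ is equivalent to $\POS$.
\end{proposition}

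\begin{proof}
Given $(D_n)$, apply $\POS$ to the sets $G_i = \bigcup_{n \geq i} D_n$. Given $(G_i)$, apply $\ARZ$ to the sets $D_n = G_0[s] \cap \dots \cap G_n[s]$, where $s$ is the first stage at which the measure of this intersection exceeds $\delta$.
\end{proof}

If $F$ is the complement of an open set $G$, let $F[s]$ be the complement of $G[s]$. For a union $W = \bigcup_i F_i$ of closed sets, $\lambda(W) \leq r$ means that for all $i$ and $\eps$ there is an $s$ with $\lambda(F_0[s] \cup \dots \cup F_i[s]) < r + \eps$. A \emph{$\Sigma^{0,X}_2$-test} is an $X$-computable sequence of such sets $W_k = \bigcup_i F_{k,i}$ with $\lambda(W_k) \leq 2^{-k}$. A set $Y$ is \emph{2-random relative to $X$} if it lies outside $\bigcap_k W_k$ for every such test. The principle $\RAN$ says that for each $X$ there is such a $Y$.

\begin{proposition}
\label{ran}
$\RCA$ proves that $\ARZ$ is equivalent to $\BS + \RAN$.
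\end{proposition}

\begin{proof}
Assume $\ARZ$. Suppose that $\forall x < a \, \exists y \, \theta(x,y)$, where $\theta$ is $\Pi^0_1$, and that collection fails. For each $n$ choose $x_n < a$ with $\forall y < n \, \lnot\theta(x_n,y)$; this condition is $\Sigma^0_1$ by $\ax{B\Sigma_1}$. Each $x < a$ occurs only finitely often in $(x_n)$. Since the cylinders $[0^x1]$ are disjoint, no point is in infinitely many of the sets $D_n = [0^{x_n}1]$. But $\lambda(D_n) \geq 2^{-a}$, a contradiction. This proves $\BS$.

Next fix $X$. Given $e$ and $s$, find the largest $i \leq s$ for which the computation $\varphi^X_e(e,i)$ halts within $s$ steps and outputs a clopen set of measure at most $2^{-e-2}$. Let $C_{e,s}$ be that set, or $\emptyset$ if there is no such $i$. The complement $D_s$ of $\bigcup_{e \leq s} C_{e,s}$ has measure at least $1/2$, so some $Y$ lies in infinitely many $D_s$. Suppose $Y \in \bigcap_k W_k$ for a $\Sigma^{0,X}_2$-test as above. From $(k,i)$ we can $X$-compute a clopen superset of $F_{k+3,0} \cup \dots \cup F_{k+3,i}$ of measure at most $2^{-k-2}$. Let $e$ be an index for this function, and take $i$ with $Y \in F_{e+3,i}$. As soon as $s$ exceeds $e$, $i$, and the running time of $\varphi^X_e(e,i)$, we have $Y \in C_{e,s}$ and hence $Y \notin D_s$. This is a contradiction, so $Y$ is 2-random relative to $X$.

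Now assume $\BS + \RAN$, and let $\lambda(D_n) \geq \delta$ for all $n$. Fix $c$ with $(1-\delta)^c \leq 1/2$, and write $Y_i$ for the $i$th column of $Y$. Distinct columns involve disjoint sets of bits, so the clopen set
\[
 B_{k,n} = \{ Y \mid \forall i < ck \;\; Y_i \notin D_n \}
\]
has measure at most $2^{-k}$. Put $F_{k,N} = \bigcap_{n \geq N} B_{k,n}$. For $s > N$, all of $F_{k,0}[s], \dots, F_{k,N}[s]$ are contained in $B_{k,N}$. Hence the sets $W_k = \bigcup_N F_{k,N}$ form a test relative to $(D_n)$, and there are $Y$ and $k$ with $Y \notin W_k$. If each $Y_i$ with $i < ck$ belonged to only finitely many $D_n$, then $\BS$ would give a common bound $N$, putting $Y$ in $F_{k,N}$. So one of these columns lies in infinitely many $D_n$.
\end{proof}

The jump $X'$ need not exist as a set, but its finite initial segments exist by bounded $\Sigma^0_1$ comprehension. A computation from $X'$ means a computation from one of these segments. A binary tree $T$ computable from $X'$ has \emph{positive measure} if there is a $\delta$ such that, for each $n$, some finite set of more than $\delta 2^n$ strings of length $n$ is contained in $T$. The principle $\TWW$ says that, for every $X$, every such tree has a path.

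\begin{proposition}
\label{wwkl}
$\RCA$ proves that $\ARZ$ is equivalent to $\TWW$.
\end{proposition}

\begin{proof}
Assume $\ARZ$, and let $T$ and $\delta$ be as above. Let $T_s$ consist of the strings that the program for $T$ accepts within $s$ steps when its oracle is the stage $s$ approximation to $X'$. For each string, $T_s$ eventually agrees with $T$, by $\ax{B\Sigma_1}$. Proposition~\ref{ran} gives $\BS$, so for each $n$ it eventually agrees with $T$ on all strings of length at most $n$. We can therefore choose $s_n \geq n$ and a set $S_n$ of more than $\delta 2^n$ strings of length $n$, all of whose initial segments are in $T_{s_n}$. By $\ARZ$, there is a $Y$ with $Y \rest n \in S_n$ for infinitely many $n$. Each initial segment of $Y$ is in $T_s$ for infinitely many $s$, and so is in $T$.

Now assume $\TWW$. Let $X$ code a sequence $(D_n)$ with $\lambda(D_n) \geq \delta$, and put $\eps_i = \delta 2^{-i-2}$. For each $i$, take the largest $j \leq 1/\eps_i$ such that
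\begin{equation}
\label{query}
 \exists s \;\; \lambda(D_i \cup \dots \cup D_{i+s}) \geq j \eps_i ,
\end{equation}
and let $E_i$ be this union for the least witness $s$. To compute $(E_0, \dots, E_n)$ from $X'$, ask the questions \eqref{query} for all $i \leq n$ and $j \leq 1/\eps_i$, and then search for witnesses to the positive answers. The questions are listed in advance, so bounded $\Sigma^0_1$ comprehension and $\ax{B\Sigma_1}$ suffice to show that this computation halts. Thus
\[
 T = \{ \sigma \mid [\sigma] \cap E_0 \cap \dots \cap E_{|\sigma|} \neq \emptyset \}
\]
is a tree computable from $X'$. The maximality of $j$ gives $\lambda(D_n \setminus E_i) < \eps_i$ for $n \geq i$. Therefore
\[
 \lambda(E_0 \cap \dots \cap E_n) \geq \lambda(D_n) - \sum_{i \leq n} \eps_i > \delta/2 .
\]
The cylinders from level $n$ of $T$ cover this intersection, so $T$ has positive measure and has a path $Y$. Each $E_i$ is clopen and meets every cylinder around $Y$, so it contains $Y$. Hence $Y$ is in infinitely many $D_n$.
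\end{proof}

Together, the three propositions give the following, which includes \cite[Theorem 3.7]{adr}.

\begin{theorem}
\label{cantor:thm}
The principles $\ARZ$, $\POS$, $\TWW$, and $\BS + \RAN$ are equivalent over $\RCA$.
\end{theorem}

\section{Sampling points from a compact metric space}
\label{sampling}

We use the setting of \cite{adr,simpson,yu,ys}. A compact metric space $(M,d)$ is the completion of a countable set of \emph{ideal points}, and comes with a sequence of finite sets $N_k$ of ideal points such that every point is within $2^{-k}$ of a member of $N_k$. For an ideal point $a$ and rationals $0 \leq q < r$, the \emph{basic function} $\beta_{a,q,r}(x)$ is $1$ when $d(a,x) \leq q$, is $0$ when $d(a,x) \geq r$, and is linear in $d(a,x)$ in between. The \emph{test functions} are the rational polynomials in basic functions, and $C(M)$ is their completion in the uniform norm. Evaluation, sums, products, maxima, and minima are computable operations on $C(M)$.

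A measure $\mu$ is a positive linear functional $h \mapsto \int h$ on $C(M)$, normalized as in \cite{adr} so that $\int 1 = 1$. If $\int h > 0$, then $h$ is positive at some ideal point, since otherwise $h \leq 0$ everywhere by continuity.

To see the idea of the next proof, imagine drawing $x$ according to $\mu$ and then flipping independent coins, the $i$th of which shows $1$ with probability $b_i(x)$. The probability of any finite string of outcomes is the integral of a continuous function, and so can be computed. We can therefore generate the outcomes first, and recover $x$ from them afterwards.

\begin{proposition}
\label{sample}
$\RCA + \ARZ$ proves the following. Let $(h_n)$ be a sequence in $C(M)$, and let $K$ and $\eps$ be positive rationals with $h_n \leq K$ and $\int h_n \geq \eps$ for all $n$. Then there is an $x \in M$ such that $h_n(x) \geq 0$ for infinitely many $n$.
\end{proposition}

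\begin{proof}
Let $b_{2n} = \max(h_n,0)/K$, and let $b_1, b_3, b_5, \dots$ list the basic functions. All the $b_i$ take values in $[0,1]$. For a binary string $\sigma$, put
\[
 p_\sigma = \prod_{\sigma(i) = 1} b_i \; \prod_{\sigma(i) = 0} (1 - b_i).
\]
Then $p_\sigma = p_{\sigma 0} + p_{\sigma 1}$ and $\sum_{|\sigma| = m} p_\sigma = 1$. For each $m$, lay open intervals $I_\sigma$ of length $\int p_\sigma$ end to end in $[0,1]$, taking the strings of length $m$ in lexicographic order. Some of them may be empty. The intervals at each level are disjoint, and $I_{\sigma 0}, I_{\sigma 1} \subseteq I_\sigma$. The endpoints are finite sums of integrals, so they form a sequence of reals.

The intervals $I_{\sigma 1}$ with $|\sigma| = 2n$ have total length $\int b_{2n} \geq \eps/K$. Choose finitely many closed dyadic intervals of equal size, each contained in one of these $I_{\sigma 1}$, with total length at least $\eps/(2K)$. Any sufficiently fine grid provides such intervals, and the condition is $\Sigma^0_1$ because containment is expressed by strict inequalities. Let $D_n$ be the union of the corresponding cylinders. By $\ARZ$ some $Y$ lies in infinitely many $D_n$. Let $t = \sum_i Y(i) 2^{-i-1}$.

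For infinitely many $n$, the real $t$ lies in some $I_{\sigma 1}$ with $|\sigma| = 2n$. Hence it lies in exactly one interval at every level, which we can find by search. The strings so found are the initial segments of a sequence $Z \in 2^\omega$, and $Z(2n) = 1$ for infinitely many $n$. Since $I_{Z \rest m}$ is nonempty, $\int p_{Z \rest m} > 0$, and we can choose ideal points $y_m$ with $p_{Z \rest m}(y_m) > 0$. Every factor of this product is then positive at $y_m$, so for $i < m$,
\begin{equation}
\label{coins}
 b_i(y_m) = 1 \;\Longrightarrow\; Z(i) = 1 \;\Longrightarrow\; b_i(y_m) > 0 .
\end{equation}

Given $k$, compute an $m$ such that all the functions $\beta_{a,2^{-k},2^{1-k}}$ with $a \in N_k$ appear among $b_0, \dots, b_{m-1}$. One of them, say $b_i$, equals $1$ at $y_m$. By \eqref{coins} we have $Z(i) = 1$, and then $b_i(y_l) > 0$ for every $l \geq m$. So all these $y_l$ lie in one ball of radius $2^{1-k}$. Thus $(y_m)$ is Cauchy with a computable modulus, and it has a limit $x$.

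Whenever $Z(2n) = 1$, \eqref{coins} gives $h_n(y_m) > 0$ for all $m > 2n$, and so $h_n(x) \geq 0$.
\end{proof}

\section{Convergence theorems from Arzel\`a's lemma}
\label{convergence}

An element $f$ of $L^1(\mu)$ is given by a \emph{name}, that is, a sequence $(f_j)$ of test functions with $\| f_j - f_k \|_1 < 2^{-j}$ for $k \geq j$. We set $\int f = \lim_j \int f_j$, and $f(x) = \lim_j f_j(x)$ where this limit exists. A statement about $f(x)$ includes the assertion that it is defined. Allowing terms from $C(M)$ in a name changes nothing, since they can be uniformly approximated by test functions. Linear and lattice operations act on names term by term, after a shift of index. They obey the usual laws in $L^1(\mu)$, and they have the expected values at any point where their arguments are defined.

An open set $U \subseteq M$ is given as a union of balls $B(a_i,\rho_i)$ with ideal centers and rational radii. Write $w \prec U$ if $w$ is a test function, $0 \leq w \leq 1$, and $w$ vanishes off $U$. Then $\mu(U) \leq \eta$ means that $\int w \leq \eta$ whenever $w \prec U$. We call the functions
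\[
 u_s = 1 - \prod_{i < s} \bigl(1 - \beta_{a_i,\,(1 - 2^{-s})\rho_i,\,\rho_i}\bigr)
\]
the \emph{cutoffs} of $U$. They satisfy $u_s \prec U$, and if $x \in U$ then $u_s(x) = 1$ for all large $s$.

A property holds \emph{almost everywhere} if it holds off a null $G_\delta$ set. All that we use about this notion is that, for each $\eta$, the property holds off an open set $U$ with $\mu(U) \leq \eta$.

\begin{proposition}
\label{penalty}
$\RCA + \ARZ$ proves the following. If $(f_n)$ is a sequence in $L^1(\mu)$ that converges to $0$ a.e., and $g \in L^1(\mu)$, then $\int \min(|f_n|,|g|) \to 0$.
\end{proposition}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that all these integrals exceed $6\eps$. By dropping initial terms, arrange that the name $(f_{n,j})_j$ of $f_n$ satisfies
\[
 \| f_{n,j+1} - f_{n,j} \|_1 \leq \eps\, 4^{-n} 2^{-j-2}.
\]
In particular $\| f_n - f_{n,0} \|_1 \leq \eps$. Take a test function $g_0$ with $\| g - g_0 \|_1 \leq \eps$, and a positive integer $K$ with $|g_0| \leq K$. Then
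\[
 \int \min(|f_{n,0}|, K) \;\geq\; \int \min(|f_{n,0}|, |g_0|) \;>\; 4\eps .
\]

Let $U$ be an open set with $\mu(U) \leq \eps/K$ off which $f_n(x) \to 0$, and let $(u_n)$ be its cutoffs. Define elements of $C(M)$ by
\[
 r_n = \sum_{i,j < n} 2^i \, | f_{i,j+1} - f_{i,j} |,
 \qquad
 h_n = \min(|f_{n,0}|, K) - K u_n - r_n - \eps .
\]
We have $\int K u_n \leq \eps$ and $\int r_n \leq \eps \sum_{i,j<n} 2^{-i-j-2} \leq \eps$. So $\int h_n \geq \eps$, and clearly $h_n \leq K$. Proposition~\ref{sample} gives a point $x$ with $h_n(x) \geq 0$ for infinitely many $n$. For each such $n$,
\[
 u_n(x) < 1, \qquad r_n(x) \leq K, \qquad |f_{n,0}(x)| \geq \eps .
\]
The first inequality, holding infinitely often, shows that $x \notin U$. Hence the values $f_i(x)$ are defined and tend to $0$. The second gives $|f_{i,n}(x) - f_{i,0}(x)| \leq 2^{-i} K$ for $i < n$. Letting $n$ grow, we get $|f_i(x) - f_{i,0}(x)| \leq 2^{-i} K$ for every $i$. So $f_{i,0}(x) \to 0$, contradicting the third.
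\end{proof}

We can now prove \cite[Theorems 4.3 and 4.5]{adr} together. In the statement, $M$ and $\mu$ are arbitrary. Domination, $|f_n| \leq g$, may be understood either in the order of $L^1(\mu)$ or pointwise almost everywhere.

\begin{theorem}
\label{main}
Over $\RCA$, each statement below is equivalent to $\ARZ$, and hence to $\POS$, to $\TWW$, and to $\BS + \RAN$.
\begin{enumerate}
\item $\ax{DCT'}$: If $f, g \in L^1(\mu)$, and $(f_n)$ is a sequence in $L^1(\mu)$ that is dominated by $g$ and converges a.e.\ to $f$, then $\int f_n \to \int f$.
\item $\ax{DCT^*}$: If $g \in L^1(\mu)$, and $(f_n)$ is a sequence in $L^1(\mu)$ that is dominated by $g$ and is Cauchy a.e., then $(\int f_n)$ is Cauchy.
\item If a sequence $(f_n)$ of test functions converges to $0$ a.e., then for all $\eps$ and $\eta$ there is an $n$ with
\[
 \mu(\{ x \mid \exists m \geq n \;\, |f_m(x)| > \eps \}) \leq \eta .
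\]
\item If a sequence $(f_n)$ of test functions is Cauchy a.e., then for all $\eps$ and $\eta$ there is an $n$ with
\[
 \mu(\{ x \mid \exists m, m' \geq n \;\, |f_m(x) - f_{m'}(x)| > \eps \}) \leq \eta .
\]
\end{enumerate}
Each of them still implies $\ARZ$ when restricted to $(2^\omega,\lambda)$ and to test functions $0 \leq f_n \leq 1$ that converge to $0$ everywhere, with $f = 0$ and $g = 1$.
\end{theorem}

\begin{proof}
Assume $\ARZ$. If $w \in L^1(\mu)$ vanishes a.e., then Proposition~\ref{penalty}, with every $f_n$ and $g$ equal to $w$, gives $\| w \|_1 = 0$. Taking $w = \max(|f_n| - g, 0)$, we see that domination a.e.\ implies domination in the order of $L^1(\mu)$. So we may use the latter, and Proposition~\ref{penalty} yields:
\begin{equation}
\tag{$*$}
 \text{a dominated sequence that tends to $0$ a.e.\ tends to $0$ in the $L^1$ norm.}
\end{equation}

For (1), apply $(*)$ to $f_n - f$, which is dominated by $g + |f|$.

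If the conclusion of (2) fails, then for some $\eps$ we can choose $m_k, n_k \geq k$ with $|\int (f_{m_k} - f_{n_k})| > \eps$. These differences are dominated by $2g$ and tend to $0$ a.e., contrary to $(*)$.

For (3) and (4), let $U_n$ be the open set in the statement, and let $(u_{n,s})_s$ be its cutoffs. Almost every point lies in only finitely many $U_n$. If for every $n$ there were an $s_n$ with $\int u_{n,s_n} > \eta$, the sequence $(u_{n,s_n})$ would contradict $(*)$. So there is an $n$ with $\int u_{n,s} \leq \eta$ for all $s$. For any $w \prec U_n$ we have $w \leq u_{n,s} + w(1 - u_{n,s})$, and the last term tends to $0$ everywhere as $s$ grows. By $(*)$, $\int w \leq \eta$. Thus $\mu(U_n) \leq \eta$.

For the reversals, suppose that $(D_n)$ and $\delta$ form a counterexample to $\ARZ$. In the usual metric on $2^\omega$, the characteristic function of a cylinder is a basic function. Hence
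\[
 1_{D_0},\ 0,\ 1_{D_1},\ 0,\ 1_{D_2},\ 0,\ \dots
\]
is a sequence of test functions with values in $[0,1]$, and at each point it is eventually $0$. Its integrals are alternately at least $\delta$ and equal to $0$, so (1) and (2) fail. With $\eps = 1/2$ we have $1_{D_n} \prec U_n$ for every $n$ in both (3) and (4), so these fail for $\eta = \delta/2$.
\end{proof}

For completeness, we recall how this places dominated convergence relative to arithmetic comprehension, weak K\"onig's lemma, and weak weak K\"onig's lemma. The argument is that of \cite{adr,ys}.

\begin{corollary}
Over $\RCA$, the principles $\ax{DCT'}$ and $\ax{DCT^*}$ lie strictly between $\ax{WWKL}$ and $\ax{ACA}$, and they neither imply nor follow from $\ax{WKL}$.
\end{corollary}

\begin{proof}
Since $\ax{ACA}$ provides jumps and K\"onig's lemma, it implies $\TWW$, which in turn includes $\ax{WWKL}$. Both implications are strict once we have incomparability with $\ax{WKL}$.

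There is an $\omega$-model of $\RCA + \ax{WKL}$ consisting of low sets \cite[Section VIII.2]{simpson}. No $\Delta^0_2$ set is 2-random \cite[Section 6.8]{dh}, so $\RAN$ fails there. On the other hand, almost every $Y$ computes no completion of Peano arithmetic \cite{js}. By Fubini's theorem, for almost every $Y$ each column is 2-random relative to the join of the earlier columns. Take $Y$ with both properties. The sets computable from finitely many of its columns form an $\omega$-model of $\RCA + \BS + \RAN$ in which $\ax{WKL}$ fails.
\end{proof}

\end{document}
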